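\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{A Converse to the Trace Formula\\ for the Viterbo--Maslov Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\p}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\w}{{\rm w}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\eps}{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
We show that the trace formula of Robbin and Salamon is the equality
case of an inequality for nonnegative two-chains on a surface, and that
equality holds exactly for the two-chains of holomorphic strips. In index
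one this proves a conjecture of de Silva, Robbin, and Salamon. When no
bubbling is possible, the holomorphic strips with a given trace form a
Euclidean space.
\end{abstract}

\section{Introduction}\label{sec:intro}

In all that follows $\Sigma$ is a connected Riemann surface without
boundary, compact or not, and $\alpha,\beta\subset\Sigma$ are transverse
smooth curves, each an embedded circle or a properly embedded line.
Let $x,y\in\alpha\cap\beta$. Consider a map $u$ from a compact oriented
surface $S$ to $\Sigma$ whose boundary runs from $x$ to $y$ in $\alpha$
and returns in $\beta$. It has a Viterbo--Maslov index $\mu$ and a degree
function $\w:\Sigma\setminus(\alpha\cup\beta)\to\Z$. The triple
$\Lambda=(x,y,\w)$ is called a {\em domain}, and it is called a
{\em trace} if $S$ can be taken to be a disc. Robbin and
Salamon~\cite[Theorem~3.4]{RS} proved that every trace satisfies the
{\em trace formula}
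\begin{equation}\label{eq:trace}
\mu=\frac{m_x+m_y}{2},
\end{equation}
where $m_z$ is the total of the values of $\w$ on the four quadrants
at~$z$.

Our main result (Theorem~\ref{thm:main}) extends this formula to all
domains and gives a converse. If $a_1,b_1,\dots,a_h,b_h$ is a symplectic
basis of $H_1(S)$, then
\begin{equation}\label{eq:genus}
\mu=\frac{m_x+m_y}{2}-4\sum_{i=1}^h u_*a_i\cdot u_*b_i .
\end{equation}
When $\w\ge0$, the sum in~\eqref{eq:genus} is the genus of a holomorphic
curve representing~$\Lambda$. Hence
\begin{equation}\label{eq:ineq}
\w\ge0\qquad\Longrightarrow\qquad \mu\le\frac{m_x+m_y}{2},
\end{equation}
and {\em a domain is the trace of a holomorphic strip if and only if it is
nonnegative and satisfies the trace formula}. There is no restriction on
the index, the surface, or the curves.

De Silva, Robbin, and Salamon~\cite[Chapters~1 and~6]{DRS} proved, for
simply connected $\Sigma$, that a trace with $\w\ge0$ and $\mu=1$ comes
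from an immersed half disc. They conjectured that this holds on every
surface. The conjecture is the index one case of our theorem
(Corollary~\ref{cor:lune}); we know of no earlier proof. We also extend
their uniqueness theorem to higher index. If neither curve is a contractible
circle, and more generally if $\w$ leaves no room for a bubble, the
holomorphic strips with a given nonnegative trace form a manifold
diffeomorphic to $\R^\mu$ (Theorem~\ref{thm:cell}). This can fail on the
sphere. We do not know whether the hypothesis on bubbles is needed on other
surfaces. An appendix contains examples that show the limits of these
results.

The closest related work is in Heegaard Floer theory. There the difference
between the two sides of~\eqref{eq:trace} appears, up to a factor two, as an
intersection number with the diagonal of a symmetric product, by work of
Rasmussen~\cite{RA} and Lipshitz~\cite{L1,L2}. Lipshitz's index formula was
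extended to polygons by Sarkar~\cite{SA} and to immersed curves by Chen and
Hanselman~\cite{CH}, and was reproved combinatorially by
Krutowski~\cite{K}. The surface in Section~\ref{sec:positive} is built by
the method of Ozsv\'ath and Szab\'o~\cite[Lemma~2.17]{OS}, as elaborated
in~\cite[Lemma~$4.1'$]{L2}. Euler characteristic counts for such surfaces
are used in~\cite{OSS} to identify the index one domains of nice diagrams.
What we add to that construction is the computation of its genus and the
consequences just described.

\section{Chains and Domains}\label{sec:domains}

Orient $\alpha$ and $\beta$. We call the components of
$\Sigma\setminus(\alpha\cup\beta)$ {\bf regions} and those of
$\alpha\setminus\beta$ and $\beta\setminus\alpha$ {\bf edges}.
A {\bf two-chain} is an integer valued function $\w$ that is constant on
each region and has relatively compact support. On an edge of $\alpha$ let
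$\nu_\alpha$ be the value of $\w$ on the left minus its value on the right.
On an edge of $\beta$ let $\nu_\beta$ be the value on the right minus the
value on the left. As one-chains these satisfy
$\p\w=\nu_\alpha-\nu_\beta$.

\begin{definition}[{\bf Domains}]\rm
Let $x,y\in\alpha\cap\beta$, possibly equal, and let $\w$ be a two-chain.
The triple $\Lambda=(x,y,\w)$ is a {\bf domain} if $\p\nu_\alpha=y-x$.
In that case also $\p\nu_\beta=y-x$.
\end{definition}

\begin{definition}[{\bf Membranes}]\rm
Let $S$ be a compact connected oriented surface whose boundary is a single
circle. Let two points $z_\pm$ divide this circle into arcs $\p_0S$ and
$\p_1S$, with the boundary orientation running from $z_-$ to $z_+$
along $\p_0S$. A {\bf membrane} from $x$ to $y$ is a continuous map
$u:S\to\Sigma$ with
$$
u(\p_0S)\subset\alpha,\qquad u(\p_1S)\subset\beta,\qquad
u(z_-)=x,\qquad u(z_+)=y.
$$
Its {\bf genus} is that of $S$. We put $\w_u(z):=\deg(u,z)$ and
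$\Lambda_u:=(x,y,\w_u)$. A {\bf trace} is a triple $\Lambda_u$ with $u$ of
genus zero. A membrane is {\bf holomorphic} if $S$ is a bordered Riemann
surface and $u$ is smooth and holomorphic on $S\setminus\{z_\pm\}$.
\end{definition}

Every membrane is homotopic to a smooth one, so these traces are the
$(\alpha,\beta)$-traces of~\cite{RS}. In genus zero we identify
$S\setminus\{z_\pm\}$ with the strip $\bS:=\R+\ii[0,1]$ and speak of a
{\bf holomorphic strip}.

\begin{lemma}\label{le:represent}
A triple is a domain if and only if it is $\Lambda_u$ for some membrane~$u$.
\end{lemma}

\begin{proof}
For $\w=\w_u$ the functions $\nu_\alpha$ and $\nu_\beta$ are the degrees of
the two boundary paths from $x$ to $y$. (The proof of~\cite[Lemma~2.3]{RS}
applies in any genus.) So $\Lambda_u$ is a domain.

Given a domain, choose paths from $x$ to $y$ in $\alpha$ and $\beta$ with
degrees $\nu_\alpha$ and $\nu_\beta$. They form a null-homologous loop, which
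therefore bounds a membrane $u$. The two-chain $\w-\w_u$ has zero boundary
and so is constant. If the constant is nonzero, then $\Sigma$ is closed, and
we correct $u$ by a connected sum with copies of $\pm\Sigma$.
\end{proof}

\begin{remark}\label{rmk:lift}\rm
A trace determines the homotopy class of the disc that
represents it~\cite[Theorem~2.4]{RS}. Lifting the disc to the universal
cover gives a degree function $\tilde\w$, well defined up to deck
transformations. Its sum over the fibre above $z$ is $\w(z)$.
\end{remark}

\section{The Maslov Index}\label{sec:index}

\begin{definition}\rm
Let $u$ be a membrane and choose an oriented trivialization of
$u^*T\Sigma$. Form a loop of lines in $\R^2$ as follows. Follow $T\alpha$
along $\p_0S$, turn counterclockwise to $T_y\beta$, follow $T\beta$ back
along $\p_1S$, and turn clockwise to $T_x\alpha$. The degree of this loop in
$\R\mathrm P^1$ is the {\bf Viterbo--Maslov index} $\mu(u)$
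(see~\cite{V,RS} for discs). It is independent of the trivialization,
because a map $S\to S^1$ has degree zero on $\p S$.
\end{definition}

Fix a Riemannian metric on $\Sigma$ such that each point of
$\alpha\cup\beta$ is the centre of a Euclidean disc in which
$\alpha\cup\beta$ is one diameter or two perpendicular diameters. The metric
need not be related to the complex structure. Let $K$ be its curvature and
define the {\bf Euler measure} of a two-chain by
$$
e(\w):=\frac1{2\pi}\int_\Sigma\w K\,dA .
$$
By Gauss--Bonnet, a region contributes its Euler characteristic minus a
quarter of its number of corners, times its multiplicity. The next lemma
is standard.

\begin{lemma}\label{le:GB}
Every membrane satisfies $\mu(u)=2e(\w_u)$.
\end{lemma}

\begin{proof}
Assume $u$ is smooth and trivialize $u^*T\Sigma$ by an orthonormal frame
$e_1,e_2$. The form $\omega:=\langle\nabla e_1,e_2\rangle$ satisfies
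$d\omega=-u^*(K\,dA)$. The lines $T\alpha$ and $T\beta$ are parallel along
the boundary arcs, so their angle $\theta$ obeys $d\theta=-\omega$. The two
quarter turns cancel. Hence
$\pi\mu(u)=-\int_{\p S}\omega=2\pi e(\w_u)$.
\end{proof}

Thus every domain has a well defined index $\mu(\Lambda)=2e(\w)$. Define its
{\bf defect} by
\begin{equation}\label{eq:defect}
\kappa(\Lambda):=\frac{m_x+m_y-2\mu(\Lambda)}{8}
=\frac{m_x+m_y}{8}-\frac{e(\w)}2 .
\end{equation}
The trace formula is the equation $\kappa(\Lambda)=0$.

\begin{theorem}\label{thm:main}
Let $\Lambda=(x,y,\w)$ be a domain.

\smallskip\noindent{\bf (i)}
If $u:S\to\Sigma$ is a membrane with $\Lambda_u=\Lambda$, and
$a_1,b_1,\dots,a_h,b_h$ is a symplectic basis of $H_1(S;\Z)$ with
$a_i\cdot b_i=1$, then
$$
\kappa(\Lambda)=\sum_{i=1}^hu_*a_i\cdot u_*b_i .
$$

\smallskip\noindent{\bf (ii)}
If $\w\ge0$, then $\Lambda=\Lambda_u$ for a holomorphic membrane $u$ of genus
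$\kappa(\Lambda)$. In particular, the inequality~\eqref{eq:ineq} holds.

\smallskip\noindent{\bf (iii)}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\w\ge0$ and $\mu(\Lambda)=(m_x+m_y)/2$.
\item[\rm(b)] $\Lambda$ is the trace of a holomorphic strip.
\item[\rm(c)] $\Lambda$ is a trace and $\tilde\w\ge0$.
\item[\rm(d)] $\Lambda$ is a trace and $\w\ge0$.
\end{itemize}
\end{theorem}

A {\bf smooth lune} is a genus zero membrane that is an orientation
preserving immersion of the half disc, with $z_\pm$ at its two corners.

\begin{corollary}[{\bf The Lune Conjecture}]\label{cor:lune}
Every trace with $\w\ge0$ and $\mu=1$ is the trace of a smooth lune.
\end{corollary}

Let $\cM(\Lambda)$ be the space of holomorphic strips $v:\bS\to\Sigma$ with
trace $\Lambda$. We do not divide by translations.

\begin{theorem}\label{thm:cell}
Let $\Lambda=(x,y,\w)$ be a trace with $\w\ge0$. Assume that $\w$ vanishes
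somewhere in each embedded disc whose boundary is $\alpha$ or $\beta$.
Then $\cM(\Lambda)$ is diffeomorphic to $\R^{(m_x+m_y)/2}$.
\end{theorem}

The assumption is vacuous if neither curve is a contractible circle. It also
holds whenever $\mu=1$, since $\w$ then vanishes on three quadrants at $x$.

Part~(i) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:genus},
without using~\eqref{eq:trace}. The remaining parts and the corollary are
proved in Section~\ref{sec:positive}, and Theorem~\ref{thm:cell} in
Section~\ref{sec:cell}.

\section{The Case of Arbitrary Genus}\label{sec:genus}

The argument is a relative version of the proof of the Lefschetz coincidence
formula. We integrate a Thom form of the diagonal over a suitable cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Assume $u$ is smooth and let $U\subset\Sigma$ be a relatively compact open
neighbourhood of $u(S)$. The proof has three steps.

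\medskip\noindent{\bf Step~1.}
{\it There is a closed two-form $\tau$ on $U\times U$ with the following
properties.
\begin{itemize}
\item[\rm(1)] It restricts to $K\,dA/2\pi$ on the diagonal.
\item[\rm(2)] It pulls back to zero on $\alpha\times\alpha$ and on
$\beta\times\beta$.
\item[\rm(3)] On $\{x\}\times U$ and on $U\times\{y\}$ it is a rotationally
symmetric form of integral one, supported in a small Euclidean disc centred
at $x$, respectively $y$.
\item[\rm(4)] $\int_{a\times b}\tau=-a\cdot b$ for all one-cycles $a,b$
in $U$.
\end{itemize}}

\medskip\noindent
We use the Thom form of~\cite[\S6]{BT}. On the complement of the zero section
in $T\Sigma$ let $\psi$ be the angular form of the Levi-Civita connection.
In a local orthonormal frame, with polar coordinates $r,\theta$ on the
fibres, $\psi=(d\theta+\omega)/2\pi$. Choose a smooth function $\rho(r)$ that
equals $-1$ near $0$ and vanishes for $r\ge\eps$. Then $d(\rho\psi)$ extends
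smoothly across the zero section, where it equals $K\,dA/2\pi$. For small
$\eps$, pull it back by $(z,z')\mapsto\exp_z^{-1}(z')$ and extend by zero.
This defines $\tau$, and (1) holds.

In a Euclidean chart
$$
\tau=\frac{\rho'(r)}{2\pi}\,dr\wedge d\theta,\qquad z'-z=re^{\ii\theta}.
$$
This gives (3). It also gives (2), because for small $\eps$ two points of
$\alpha\cap U$ at distance at most $\eps$ lie on a straight segment of
$\alpha$ in such a chart, and likewise for $\beta$. Finally, $\tau$ is
Poincar\'e dual to the diagonal. At a transverse crossing of $a$ and $b$ the
map $(s,t)\mapsto b(t)-a(s)$ has Jacobian $-\det(\dot a,\dot b)$. This
gives~(4).

\medskip\noindent{\bf Step~2.}
{\it For $j=0,1$ let $c_j:[0,1]\to\p_jS$ parametrize the boundary arc from
$z_-$ to $z_+$. Let $T_j$ be the singular triangle
$(s,t)\mapsto(c_j(s),c_j(t))$, $0\le s\le t\le1$, in $S\times S$, and let
$\Delta_S$ be the diagonal. Then
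$$
Z:=\Delta_S-S\times\{z_+\}-\{z_-\}\times S-T_0+T_1
$$
is a cycle homologous to $\sum_i(a_i\times b_i-b_i\times a_i)$.}

\medskip\noindent
We have $\p S=c_0-c_1$ and
$\p T_j=(c_j,c_j)-(c_j,z_+)-(z_-,c_j)$, so $\p Z=0$. Let $\bar S$ be the
closed surface obtained by collapsing $\p S$ to a point. By the K\"unneth
formula $H_2(S\times S)=H_1(S)\otimes H_1(S)$, and this group injects into
$H_2(\bar S\times\bar S)$. The triangles collapse, so the image of $[Z]$ is
$$
[\Delta_{\bar S}]-[\bar S\times{\rm pt}]-[{\rm pt}\times\bar S]
=\sum_i(a_i\times b_i-b_i\times a_i),
$$
by the usual decomposition of the diagonal. This proves Step~2.

\medskip\noindent{\bf Step~3.}
{\it We prove the formula.}

\medskip\noindent
Integrate $(u\times u)^*\tau$ over $Z$, using
$\int_Su^*\eta=\int\w\,\eta$ for two-forms $\eta$ on $U$. By (1) the diagonal
contributes $e(\w)$. By (2) the triangles contribute nothing. In (3) each
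quadrant carries a quarter of the mass, so the other two terms contribute
$-m_y/4$ and $-m_x/4$. By Step~2 and (4),
$$
e(\w)-\frac{m_x+m_y}4=-2\sum_iu_*a_i\cdot u_*b_i .
$$
In view of~\eqref{eq:defect}, this proves Theorem~\ref{thm:main}~(i).
\end{proof}

\section{The Nonnegative Case}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
If $\w=0$, then $x=y$, $\kappa=0$, and the constant strip will do. So assume
$\w\ne0$. The proof has five steps.

\medskip\noindent{\bf Step~1.}
{\it We may orient $\alpha$ and $\beta$ so that the following holds for some
integers $p,q\ge0$. If $x=y$, then $\nu_\alpha\equiv p$ and
$\nu_\beta\equiv q$. If $x\ne y$, then $\nu_\alpha=p+1$ on a positively
oriented arc $A\subset\alpha$ from $x$ to $y$ and $\nu_\alpha=p$ on the rest
of $\alpha$, and likewise for $\nu_\beta$, $q$, and an arc $B\subset\beta$.}

\medskip\noindent
Since $\p\nu_\alpha=y-x$, the function $\nu_\alpha$ is constant if $x=y$, and
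otherwise takes two consecutive integer values, changing only at $x$ and $y$.
So it does not change sign. Reversing the orientation of $\alpha$ replaces it
by its negative. The same applies to $\beta$. This proves Step~1.

We call the left side of $\alpha$ and the right side of $\beta$ the
{\bf high} sides, and the other sides {\bf low}.

\medskip\noindent{\bf Step~2.}
{\it There are a compact oriented surface $S_0$, possibly disconnected, and a
map $u_0:S_0\to\Sigma$ of degree $\w$ with the following properties.
\begin{itemize}
\item[\rm(1)] If $x=y$, then $u_0$ is an orientation preserving immersion.
The boundary consists of $p$ copies of $\alpha$ and $q$ copies of $\beta$.
The number $N$ of interior points over $x$ satisfies $m_x=4N+2p+2q$.
\item[\rm(2)] If $x\ne y$, then $u_0$ is an orientation preserving immersion
away from two corners, one over each $z\in\{x,y\}$, with interior angles
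$(m_z-2p-2q)\pi/2$. The boundary consists of $p$ copies of $\alpha$,
$q$ copies of $\beta$, and one circle $A-B$ containing the corners.
No interior point lies over $x$.
\end{itemize}}

\medskip\noindent
For each region $F$ take $\w(F)$ copies of $F$, completed by their sides and
corners. Call them {\bf sheets} and number them $1,\dots,\w(F)$ from bottom
to top. Consider an edge across which $\w$ jumps by $r\ge0$. Glue sheet $j$
on the low side to sheet $j+r$ on the high side if the edge lies in $\alpha$,
and to sheet $j$ on the high side if it lies in $\beta$. Thus the bottom $r$
high sheets have a free side over an edge of $\alpha$, and the top $r$ high
sheets have a free side over an edge of $\beta$. This defines $S_0$ and $u_0$.

We examine the result over a point $z\in\alpha\cap\beta$. Let $Q$ be the
quadrant at $z$ on the high side of both curves. Let $Q_\alpha$ and $Q_\beta$
be its neighbours across $\alpha$ and across $\beta$, and let $Q'$ be the
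opposite quadrant. Put $M:=\w(Q)$ and $N:=\w(Q')$. Let $a,b$ be the values
of $\nu_\alpha,\nu_\beta$ on the two rays that bound $Q$, and let $a',b'$ be
their values on the opposite rays. Then
$$
\w(Q_\alpha)=M-a=N+b',\qquad \w(Q_\beta)=M-b=N+a',
$$
so $\delta:=a'-a=b'-b$. The gluing rules give the following picture.
\begin{itemize}
\item For $1\le j\le N$, sheet $j$ over $Q'$ and its two neighbours form three
quarters of a disc. This piece connects the $\alpha$-side of sheet $j+a$
over $Q$ to the $\beta$-side of sheet $j+a'$ over $Q$.
\item The other $a'$ sheets over $Q_\beta$ have a free side over $\alpha$.
They are attached to the $\beta$-sides of the bottom $a'$ sheets over $Q$.
\item The other $b'$ sheets over $Q_\alpha$ have a free side over $\beta$.
They are attached to the $\alpha$-sides of the top $b'$ sheets over $Q$.
\end{itemize}

Suppose $\delta=0$. Then the bottom $a$ sheets over $Q$ extend to half discs
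bounded by $\alpha$, the top $b$ sheets extend to half discs bounded by
$\beta$, and the $N$ middle sheets extend to full discs.

Otherwise $x\ne y$, $z\in\{x,y\}$, and $\delta=\pm1$. Then $\min\{a,a'\}=p$,
$\min\{b,b'\}=q$, and $M=N+p+q+1$. The bottom $p$ and the top $q$ sheets over
$Q$ extend to half discs as before. The $N$ three-quarter discs link the
$N+1$ middle sheets consecutively into a single sector, with one free side
over $\alpha$ and one over $\beta$. This sector contains all the quadrants
not used by the half discs, and there are $m_z-2p-2q$ of them.

In both cases a half disc preserves the position of a free side, counted from
the bottom along $\alpha$ and from the top along $\beta$. So the first $p$
positions along $\alpha$ close up to $p$ circles, and for $x\ne y$ position
$p+1$ is an arc over $A$ joining the corners. The same holds along $\beta$.
This proves Step~2.

\medskip\noindent{\bf Step~3.}
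{\it With $\kappa:=\kappa(\Lambda)$ we have}
\begin{equation}\label{eq:chi}
\chi(S_0)=\begin{cases}
1+p+q-2\kappa,&\text{if }x\ne y,\\
2N+p+q-2\kappa,&\text{if }x=y.
\end{cases}
\end{equation}

\medskip\noindent
The pulled back metric on $S_0$ has geodesic boundary and total curvature
$2\pi e(\w)$. For $x\ne y$, Gauss--Bonnet gives
$$
\chi(S_0)=e(\w)+\sum_{z\in\{x,y\}}\left(\frac12-\frac{m_z-2p-2q}4\right)
=1+p+q+e(\w)-\frac{m_x+m_y}4 .
$$
For $x=y$ it gives $\chi(S_0)=e(\w)$, and $(m_x+m_y)/4=2N+p+q$. In both
cases~\eqref{eq:chi} follows from~\eqref{eq:defect}.

\medskip\noindent{\bf Step~4.}
{\it The map $u_0$ can be modified to a membrane $u:S\to\Sigma$ with
$\Lambda_u=\Lambda$ and $\chi(S)=1-2\kappa$. In the interior, $u$ is an
orientation preserving local homeomorphism except at finitely many simple
branch points. A boundary point other than $z_\pm$ has a neighbourhood that
maps onto a half disc, or is the tip of a slit along $\alpha$ or $\beta$.}

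\medskip\noindent
Take a short arc in $\Sigma$ and two disjoint lifts of it. Cut along the
lifts and glue the left bank of each to the right bank of the other. This
does not change the degree function. We use the operation in two forms,
always along disjoint arcs.
\begin{itemize}
\item An {\bf interior join} uses an arc inside a region. It creates two
simple branch points and lowers $\chi$ by two.
\item A {\bf boundary join} uses lifts that start on two different boundary
circles and otherwise lie in the interior. It merges the two circles, creates
one simple interior branch point, and lowers $\chi$ by one.
\end{itemize}
Note that a closed component of $S_0$ is a covering space of $\Sigma$, and
therefore contains an interior point over $x$.

\smallskip\noindent{\bf Case~1:} $x\ne y$.
There are no closed components. Merge each of the $p$ copies of $\alpha$ with
the circle $A-B$ by a boundary join along an arc that leaves an edge of $A$
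transversally on the high side. Treat the $q$ copies of $\beta$ in the same
way, using $B$. No corners are created. The result has one boundary circle
and no closed component, so it is connected. It is a membrane with
$\chi(S)=\chi(S_0)-p-q$.

\smallskip\noindent{\bf Case~2:} $x=y$ and $p+q>0$.
Connect each of the $N$ full discs over $x$ to one fixed half disc over $x$
by an interior join in $Q$. Then no closed component remains. By boundary
joins at interior points of edges, merge the copies of $\alpha$ into one
circle and the copies of $\beta$ into one circle.

If $p,q>0$, merge these two circles by a boundary join along an arc that
starts at $x$ and runs into $Q$. This creates two corners over $x$, of angles
$\pi/2$ and $3\pi/2$. If $q=0$, cut instead along a short lift of $\beta$
that starts at a boundary point over $x$. This creates two corners over $x$,
separated by a slit along $\beta$, and does not change $\chi$. The case $p=0$
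is symmetric. Each time we obtain a membrane with
$\chi(S)=\chi(S_0)-2N-(p+q-1)$.

\smallskip\noindent{\bf Case~3:} $x=y$ and $p=q=0$.
Here $S_0$ is closed and $N\ge1$. Connect the $N$ discs over $x$ by $N-1$
interior joins. Then cut along an L-shaped arc made of short lifts of
$\alpha$ and $\beta$ that issue from one point over $x$. This gives a
membrane with $\chi(S)=\chi(S_0)-2(N-1)-1$.

\smallskip
In all three cases $\chi(S)=1-2\kappa$ by~\eqref{eq:chi}. This proves Step~4.

\medskip\noindent{\bf Step~5.}
{\it There is a complex structure on $S$ that makes $u$ holomorphic.}

\medskip\noindent
In the interior, pull back the complex structure of $\Sigma$. It extends over
the branch points. Near a boundary point, $u$ maps onto a possibly
multi-sheeted sector bounded by two smooth arcs. In a holomorphic coordinate
centred at the image point, a suitable root $u^{1/n}$ maps a closed
neighbourhood homeomorphically onto a closed Jordan domain. By
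Carath\'eodory's theorem, its composition with a Riemann map is a half disc
chart. These charts are compatible by Schwarz reflection.

Away from $z_\pm$ we can take $n=1$, or $n=2$ at the tip of a slit, and choose
the Jordan domain to have smooth boundary. Its Riemann map is then smooth up
to the boundary by the Kellogg--Warschawski theorem, and so is $u$.
(For both theorems see~\cite[Chapters~2 and~3]{P}.) This proves Step~5.

Since $S$ is connected with one boundary circle and $\chi(S)=1-2\kappa$, its
genus is $\kappa$. This proves Theorem~\ref{thm:main}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
By~(ii), (a) implies~(b). The lift of a holomorphic strip is holomorphic and
so has nonnegative degree; thus (b) implies~(c). By Remark~\ref{rmk:lift},
(c) implies~(d). By~(i) with $h=0$, (d) implies~(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lune}]
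By Theorem~\ref{thm:main}~(i) we have $\kappa=0$ and $m_x+m_y=2$. If $x=y$,
then $m_x$ is even by Step~2 above, which is impossible. So $x\ne y$. The
corner angles in Step~2 are at least $\pi/2$, which forces $m_x=m_y=1$ and
$p=q=0$. Hence $S_0$ is connected, it has one boundary circle and two convex
corners, and $u_0$ is an immersion everywhere. By~\eqref{eq:chi} we have
$\chi(S_0)=1$. So $S_0$ is diffeomorphic to the half disc and $u_0$ is a
smooth lune.
\end{proof}

\section{The Space of Holomorphic Strips}\label{sec:cell}

We use the following known facts.

\smallskip\noindent{\bf (F1)}
A holomorphic strip converges to its endpoints exponentially, together with
all its derivatives~\cite{RS2}.

\smallskip\noindent{\bf (F2)}
The linearized Cauchy--Riemann operator of every holomorphic strip in a
surface is onto~\cite[Chapter~12]{DRS}. Hence $\cM(\Lambda)$ is a smooth
submanifold of dimension $\mu(\Lambda)$ in the Banach manifold of strips of
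class $W^{1,4}$. Its tangent space at $v$ consists of the holomorphic
$W^{1,4}$ vector fields along $v$ that are tangent to $\alpha$ on $\R$ and to
$\beta$ on $\R+\ii$. Its topology agrees with that of $C^\infty$ convergence
on compact sets~\cite{F}.

\smallskip\noindent{\bf (F3)}
A sequence of holomorphic strips with bounded energy and values in a compact
set has a subsequence that converges in $C^\infty$ on compact sets, unless a
nonconstant holomorphic sphere, or a nonconstant holomorphic disc with
boundary on one of the curves, bubbles off~\cite{F}, \cite[Chapter~4]{MS}.

\smallskip
We contract $\cM(\Lambda)$ along an explicit vector field. It rests on a
classical observation from the theory of nonlinear Riemann--Hilbert problems
(see~\cite{W}): the difference of two solutions solves a linear problem whose
boundary condition is given by secants.

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
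Write $\cM:=\cM(\Lambda)$. By Theorem~\ref{thm:main} and (F2), this is a
nonempty manifold of dimension $\mu=(m_x+m_y)/2$. If $\w=0$, it consists of
the constant strip. So assume $\w\ne0$, and fix $u\in\cM$. The proof has five
steps.

\medskip\noindent{\bf Step~1.}
{\it We may assume that $\Sigma$ is a convex open subset of $\C$, that
$\alpha$ and $\beta$ are embedded lines, and that $\cM$ consists of all
holomorphic strips from $x$ to $y$.}

\medskip\noindent
From each disc bounded by $\alpha$ or $\beta$ remove a point where $\w=0$.
The strips in $\cM$ miss these points, because every preimage would
contribute positively to the degree. So $\cM$ is unchanged. A contractible
embedded circle bounds a disc~\cite{E}. Hence now neither curve is a
contractible circle, and $\Sigma$ is not a sphere.

The universal cover is therefore the plane or the unit disc. The lifts of
$\alpha$ and $\beta$ are lines, since $\pi_1(\Sigma)$ is torsion free. Lift
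$u$ to a strip from $\tilde x$ to $\tilde y$ with boundary on $\tilde\alpha$
and $\tilde\beta$. The function $\nu_\alpha$ determines the homotopy class of
the boundary path in $\alpha$, so every element of $\cM$ lifts to such a
strip. Conversely, any two such strips are homotopic, because the cover and
the two lines are contractible. This proves Step~1.

\medskip
Choose diffeomorphisms $g_0:\R\to\alpha$ and $g_1:\R\to\beta$. For $v\in\cM$
define $f_v:\p\bS\to\R$ by $v=g_j\circ f_v$ on $\R+j\ii$.

\medskip\noindent{\bf Step~2.}
{\it For each $v\in\cM$ there is a bounded holomorphic function $H_v$ on
$\bS$ such that
$$
X(v):=e^{H_v}(u-v)
$$
lies in $T_v\cM$ and satisfies
\begin{equation}\label{eq:X}
X(v)=c_v\,(f_u-f_v)\,\dot g_j(f_v)\quad\text{on }\R+j\ii,
\end{equation}
where $c_v:\p\bS\to(0,\infty)$ is a positive function.}

\medskip\noindent
Since $g_j$ is an injective immersion, the divided difference
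$$
D_j(r,r'):=\frac{g_j(r)-g_j(r')}{r-r'},\qquad D_j(r,r):=\dot g_j(r),
$$
is a smooth function on $\R^2$ without zeros. Hence there is a unique smooth
function $\phi_j:\R^2\to\R$ that vanishes on the diagonal and for which
$e^{\ii\phi_j(r,r')}D_j(r,r')$ is a positive multiple of $\dot g_j(r')$.
Define $\phi_v:\p\bS\to\R$ by $\phi_v:=\phi_j(f_u,f_v)$ on $\R+j\ii$. By (F1)
it decays exponentially with all derivatives.

Identify $\bS$ conformally with the closed unit disc minus $\pm1$. Then
$\phi_v$ extends to a H\"older continuous function on the circle. Put
\begin{equation}\label{eq:H}
H_v(\zeta):=\frac{\ii}{2\pi}\int_0^{2\pi}
\frac{e^{\ii\theta}+\zeta}{e^{\ii\theta}-\zeta}\,
\phi_v(e^{\ii\theta})\,d\theta .
\end{equation}
By Privalov's theorem $H_v$ is continuous on the closed disc, and its
imaginary part on the boundary is $\phi_v$. By elliptic boundary regularity
it is smooth with bounded derivatives as a function on $\bS$. So $X(v)$ is
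holomorphic and of class $W^{1,4}$. On $\R+j\ii$ we have
$u-v=(f_u-f_v)D_j(f_u,f_v)$, and~\eqref{eq:X} follows from the choice of
$\phi_j$. In particular $X(v)\in T_v\cM$. This proves Step~2.

\medskip\noindent{\bf Step~3.}
{\it The vector field $X$ is smooth, its only zero is $u$, and
$dX(u)=-{\rm id}$.}

\medskip\noindent
The map $v\mapsto\phi_v$ is smooth from $\cM$ to the space of bounded
continuous functions on $\p\bS$. By~\eqref{eq:H}, the function
$v\mapsto X(v)(\zeta)$ is therefore smooth for each interior point $\zeta$.
A nonzero element of $T_v\cM$ cannot vanish at all interior points. So
evaluation at finitely many of them immerses a neighbourhood of $v$ in some
$\C^n$, and it follows that $X$ is smooth. The other two assertions hold
because $e^{H_v}$ has no zeros and $H_u=0$.

\medskip\noindent{\bf Step~4.}
{\it Every flow line $v_t$ of $X$ exists for all $t\ge0$ and converges
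to $u$.}

\medskip\noindent
By~\eqref{eq:X}, at each point of $\p\bS$ we have
$$
\p_tf_{v_t}=c_{v_t}\,(f_u-f_{v_t}).
$$
So $f_{v_t}$ moves monotonically towards $f_u$ and does not pass it. The flow
line therefore stays in the set
$$
\mathcal K:=\bigl\{v\in\cM\bigm|
\min\{f_u,f_{v_0}\}\le f_v\le\max\{f_u,f_{v_0}\}\bigr\}.
$$

We show that $\mathcal K$ is compact. The boundary values of its elements lie
in two fixed compact arcs. By the maximum principle their images lie in the
convex hull of these arcs, which is a compact subset of $\Sigma$. They all
have the same energy, namely the integral of $\w$ against the area form. There is no nonconstant holomorphic
sphere in $\C$. A holomorphic disc with boundary on a line has degree zero
off that line, so it is constant as well. By (F3), each sequence in
$\mathcal K$ has a subsequence converging on compact sets to a bounded
holomorphic map $v$ that satisfies the boundary conditions and the
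inequalities defining $\mathcal K$. These inequalities force the boundary
values of $v$ to tend to $x$ and $y$ at the two ends. Being the Poisson
integral of its boundary values, $v$ itself tends to $x$ and $y$. Thus
$v\in\mathcal K$, and $\mathcal K$ is compact by (F2).

It follows that $v_t$ exists for all $t\ge0$. By monotonicity $f_{v_t}$
converges pointwise. So all limit points of $v_t$ in $\mathcal K$ have the
same boundary values, and hence coincide. Thus $v_t$ converges. Its limit is
a zero of $X$, and so equals $u$. This proves Step~4.

\medskip\noindent{\bf Step~5.}
{\it We prove the theorem.}

\medskip\noindent
Since $dX(u)=-{\rm id}$, there is a closed coordinate ball about $u$ such that
$X$ points strictly inward along its boundary sphere. Multiply $X$ by a
positive function to make it complete. By Step~4, every flow line starting
outside the ball meets the sphere, and it does so exactly once. The flow
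therefore identifies the complement of the open ball with
$S^{\mu-1}\times(-\infty,0]$. So $\cM$ is a ball with an infinite collar
attached, and is diffeomorphic to $\R^\mu$. This proves
Theorem~\ref{thm:cell}.
\end{proof}

\appendix

\section{Three Examples}

\begin{example}[{\bf Nonnegativity is needed}]\rm
Let $\alpha$ divide a closed surface of genus two into one-holed tori $T_1$
and $T_2$. Let $\beta$ cross $\alpha$ at $x=y$, and let $\w=k_i$ on $T_i$.
Then
$$
m_x=m_y=2(k_1+k_2),\qquad \mu=-2(k_1+k_2),\qquad \kappa=k_1+k_2 .
$$
So every defect $\kappa\ge0$ occurs for a nonnegative domain, and the
inequality in~\eqref{eq:ineq} can fail when $\w$ takes negative values.
For $k_1=1$ and $k_2=-1$ the trace formula holds. This domain is not a trace,
because the double of $\alpha$ is not contractible.
\end{example}

\begin{example}[{\bf Bubbles}]\rm
The assumption on discs in Theorem~\ref{thm:cell} cannot be dropped. Take
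$\Sigma=\C\cup\{\infty\}$, $\alpha=\R\cup\{\infty\}$,
$\beta=\ii\R\cup\{\infty\}$, and $\Lambda=(0,0,\w)$ with $\w\equiv1$.
Identify $\bS$ with the first quadrant by $\zeta=e^{\pi z/2}$. By reflection,
each $v\in\cM(\Lambda)$ extends to an odd real rational function of degree
four that vanishes at $0$ and $\infty$. Its order at $0$ is thus one or
three. So $v\mapsto(v'(0),v'''(0)/6)$ is a continuous map from
$\cM(\Lambda)$ to $\R^2\setminus\{0\}$. It has the right inverse
$$
(a,b)\mapsto\frac{a\zeta+b\zeta^3}{1+\zeta^4}.
$$
Indeed, this function has no pole on the axes and one simple pole in the
quadrant, so its trace is $\Lambda$. Hence $\cM(\Lambda)$ is not simply
connected.
\end{example}

\begin{example}[{\bf Triangles}]\rm
The implication from (d) to (b) in Theorem~\ref{thm:main} has no analogue for
three curves. On $\R^2/\Z^2$, with coordinates $(s,t)$, let
$\alpha,\beta,\gamma$ be the images of the lines $t=0$, $s=0$, and $s+t=1/2$.
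The triangle with vertices $(0,0)$, $(9/2,0)$, $(0,9/2)$ projects to an
immersed triangle whose degree is at least six in every region.

Push a thin finger out of $\alpha$, from $(\eps,0)$ through the first quadrant
and across $\beta$ at $(0,\eps)$, and carry the triangle along by a homotopy.
Its corners and its index do not change. The horizontal side passes the
finger five times, so the degree drops by at most five and stays positive.
But the lift now has degree $-1$ at the tip of the finger next to the origin.
So this homotopy class contains no holomorphic triangle.
\end{example}

\end{document}
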